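\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{\textbf{The Asymptotic Exponent in the\\ Kohayakawa--Pr\"omel--R\"odl Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced Ramsey number $\rind(G,H)$ is the least order of a graph in which every red/blue edge-coloring produces a red induced $G$ or a blue induced $H$. Let $G$ be a fixed graph on $k$ vertices and let $H$ have $t$ vertices. Kohayakawa, Pr\"omel, and R\"odl conjectured that $\rind(G,H)$ is polynomial in $t$. This was recently proved with exponent $O(k^2)$, and Nenadov lowered the exponent to $O(k)$. We determine the best exponent asymptotically. For large $t$ we prove that $\rind(G,H)\le t^{k+O(k^{2/3})}$, and for every $k\ge3$ we construct graphs $H$ with $\rind(K_k,H)\ge t^{k-o(1)}$. In particular, the best exponent is strictly larger than the exponent $k-1$ of ordinary Ramsey numbers.
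\end{abstract}

\section{Introduction}
We work with finite simple graphs. For a graph $R$, we denote by $N_R(v)$ the neighborhood of a vertex $v$, by $R[S]$ the subgraph induced on $S$, and by $e_R(S,T)$ the number of edges between disjoint sets $S$ and $T$. We put $[r]=\{1,\ldots,r\}$. The graphs $G$ and $H$ have $k$ and $t$ vertices, respectively.

The \textit{Ramsey number} $r(G,H)$ is the least $n$ for which every red/blue edge-coloring of $K_n$ has a red $G$ or a blue $H$. The theorem of Erd\H{o}s and Szekeres~\cite{ES35} gives $r(G,H)\le t^{k-1}$. Brada\v{c}~\cite{B26} recently showed that this exponent is correct: for every fixed $k\ge3$,
\begin{equation}\label{eq:bradac}
 r(K_k,K_t)=t^{k-1-o(1)}.
\end{equation}
The \textit{induced Ramsey number} $\rind(G,H)$ is the least order of a graph $\Gamma$ such that every red/blue edge-coloring of $\Gamma$ has an induced copy of $G$ with all edges red or an induced copy of $H$ with all edges blue.

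That such a host $\Gamma$ exists is a theorem of Deuber~\cite{D75}, of Erd\H{o}s, Hajnal, and P\'osa~\cite{EHP75}, and of R\"odl~\cite{R73}. In the diagonal case, work of Kohayakawa, Pr\"omel, and R\"odl~\cite{KPR98} and of Conlon, Fox, and Sudakov~\cite{CFS12} was followed by the exponential bound of Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{ACDFM25}. The study of the off-diagonal case has been guided by the following conjecture.

\begin{conjecture}[\cite{KPR98}]\label{con}
For every graph $G$ there is $f=f(G)$ such that $\rind(G,H)\le t^f$ for all graphs $H$ on $t$ vertices.
\end{conjecture}

Zhong, Kashima, and Mao~\cite{ZKM26} proved Conjecture~\ref{con} with $f=60k^2+3$. Independently, Andrades, Campos, Filipe, and Kats~\cite{ACFK26} obtained $f=O(k^2)$. Nenadov~\cite{N26} then proved that $\rind(G,H)\le(2t/k)^{Ck}$ for all $k\le t$, where $C$ is a large absolute constant; see also the announcement of Yang~\cite[Section~5.1]{Y26}. In the other direction, the best general lower bound has been $r(G,H)$, and the problem of improving it is raised in~\cite[Section~6]{ACFK26}.

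Our main result shows that, for fixed $G$, the exponent $Ck$ can be replaced by $(1+o(1))k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and let $t$ be sufficiently large in terms of $k$. For all graphs $G$ on $k$ vertices and $H$ on $t$ vertices,
\[
 \rind(G,H)\le t^{\,k+Ck^{2/3}}
 \qquad\text{and}\qquad
 \rind(K_k,H)\le t^{\,k+C\sqrt k}.
\]
\end{theorem}

In view of~\eqref{eq:bradac}, one might expect the true exponent to be $k-1$. This is false for every $k\ge3$.

\begin{theorem}\label{thm:lower}
Let $k\ge3$ and $\eps>0$. For all sufficiently large $t$, there is a graph $H$ on $t$ vertices with $\rind(K_k,H)>t^{k-\eps}$.
\end{theorem}

Let $f(k)$ be the infimum of the exponents that are valid for all $k$-vertex graphs $G$ and all sufficiently large graphs $H$. The two theorems give
\[
 k\le f(k)\le k+O(k^{2/3})\qquad(k\ge3).
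\]
We do not determine $f(k)$ exactly. Also, Theorem~\ref{thm:main} concerns fixed $k$, and it does not replace the bound of~\cite{N26} when $k$ and $t$ are comparable.

The upper bound has three steps. First, we build a host in which every set of $t^{31}$ or more vertices contains a large approximate blow-up of $H$. If there is no blue induced $H$, each such set contains a large red bipartite graph of density $\Omega(1/t)$. Second, we use dependent random choice to add the vertices of $G$ in blocks of $j\approx k^{1/3}$, at a cost of $t^{j+O(1)}$ per block. Third, we show that the nonedges of $G$ can be placed at an extra cost of $t^{O(j^2)}$, which is paid once and not for every block.

Several ingredients have precedents. Randomly labeled lines of a plane come from Brown and R\"odl~\cite{BR91} and from~\cite{KPR98}. Graphs in which every small set contains a large clique and a large independent set were constructed, by another method, by Alon, Buci\'c, and Sudakov~\cite{ABS21}. Nenadov~\cite{N26} deletes a sparse random graph from a blow-up of $H$, finds a dense monochromatic pair greedily, and joins two pieces of $G$ with the help of dependent random choice. Extending a well-distributed family of copies by one vertex is the strategy of~\cite{ACDFM25}.

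\section{Deterministic lemmas}\label{sec:det}

From now on, $t$ is sufficiently large in terms of all quantities that are called fixed. We write $a\lesssim b$ if $a\le(\log t)^cb$ for some $c$ depending only on the fixed quantities. Set
\[
 \rho=\frac1{8t}\qquad\text{and}\qquad\eta=\frac1{20t}.
\]

Let $R$ and $D$ be graphs on a set $V$. Later, $R$ will be the red graph and $D$ will consist of nonedges of the host. An \emph{$F$-tuple} in $U\subseteq V$ is a tuple $x=(x_a)_{a\in V(F)}$ of distinct vertices of $U$ such that $x_ax_b\in E(R)$ for every edge $ab$ of $F$ and $x_ax_b\in E(D)$ for every nonedge $ab$ of $F$. A \emph{measure} $\mu$ assigns nonnegative weights to tuples. Its total mass is $\|\mu\|$, and for $I\subseteq V(F)$ we write $\mu(x_I)$ for the mass of the tuples that agree with $x$ on $I$.

Let $0<\theta<1$ be a parameter. We call $U$ \emph{$(F,K,n)$-rich} if there are a probability measure $\mu$ on the $F$-tuples in $U$ and a function $w:U\to[0,K/n]$ with $\sum_{z\in U}w(z)\le K$ such that
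\begin{equation}\label{eq:rich}
 \mu(x_I)\le\theta^{|I|-1}w(x_a)\qquad\text{for all tuples $x$ in $U$ and all }a\in I\subseteq V(F).
\end{equation}
Richness is preserved if we enlarge $U$, increase $K$, or decrease $n$. The first lemma allows us to increase $n$ without changing $\theta$.

\begin{lemma}\label{lem:average}
If every subset of $U$ of size at least $|U|/2$ is $(F,K,1)$-rich, then $U$ is $(F,3K,|U|)$-rich.
\end{lemma}

\begin{proof}
We choose pairs $(\mu_i,w_i)$ for $i=1,\ldots,|U|$ in turn. The function $w_1+\cdots+w_{i-1}$ has sum at most $K|U|$, so it is at most $2K$ on a set $U_i$ of size at least $|U|/2$. Let $(\mu_i,w_i)$ witness the richness of $U_i$, with $w_i=0$ outside $U_i$. Since $w_i\le K$, we have $w_1+\cdots+w_i\le3K$ everywhere at each stage. Condition~\eqref{eq:rich} is linear in $(\mu,w)$, so the average of the $|U|$ pairs has the required properties.
\end{proof}

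The second lemma is a form of dependent random choice; see~\cite{FS11} for the method. It loses a large factor in $X$ but very little in $Z$.

\begin{lemma}\label{lem:drc}
Let $j\ge1$, and let $X,Z$ be disjoint nonempty sets such that $|N_R(v)\cap Z|\ge\rho|Z|$ for all $v\in X$. There are a set $X'\subseteq X$ with $|X'|\ge t^{-44j^2}|X|$ and a family of sequences in $X'$, called \emph{safe}, such that
\begin{itemize}
\item[(i)] the empty sequence is safe;
\item[(ii)] if $\mathbf v$ is safe and has length less than $j$, then $(\mathbf v,v)$ is safe for all but at most $t^{-21j}|X'|$ vertices $v\in X'$;
\item[(iii)] every safe sequence of length $j$ has at least $\rho^j|Z|/t$ common $R$-neighbors in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=22j^2$. Choose $u$ vertices of $Z$ independently and uniformly, and let $X'$ be their common neighborhood in $X$. By convexity, $\E|X'|^j\ge(\rho^u|X|)^j$. Call a sequence in $X^j$ \emph{bad} if it has fewer than $\rho^j|Z|/t$ common neighbors in $Z$, and let $b$ count the bad sequences in $X'$. Then $\E b\le|X|^j(\rho^j/t)^u=t^{-u}(\rho^u|X|)^j$. Hence some outcome satisfies
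\[
 |X'|^j-\tfrac12t^ub\ge\tfrac12(\rho^u|X|)^j .
\]
For this outcome, $|X'|\ge\rho^u|X|/2\ge t^{-2u}|X|$ and $b\le2t^{-u}|X'|^j<(t^{-21j}|X'|)^j$.

Call a sequence of length $i\le j$ safe if fewer than $(t^{-21j}|X'|)^{j-i}$ of its extensions to length $j$ in $X'$ are bad. The bound on $b$ gives~(i), and counting bad extensions according to their next vertex gives~(ii). A safe sequence of length $j$ is not bad, which is~(iii).
\end{proof}

\section{The host graph}\label{sec:host}

Let $V(H)=[t]$. Fix a positive integer $A$, and let $V$ be a set of $N\le t^A$ vertices. Choose a prime $q$ with $t^6\le q\le2t^6$. We start with a version of the construction in~\cite{BR91,KPR98}.

\begin{lemma}\label{lem:plane}
There is a graph $Q$ on $q^2$ vertices in which every set of at least $q^2/t^2$ vertices contains an induced copy of $H$.
\end{lemma}

\begin{proof}
For each line $L$ of the affine plane $\mathbb F_q^2$ and each $x\in L$, choose an independent uniform label $\lambda_L(x)\in[t]$. Join two points $x,y$ of $L$ if $\lambda_L(x)\lambda_L(y)\in E(H)$.

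Let $S$ be a set of at least $q^2/t^2$ points. In each parallel class, the lines $L$ with $|S\cap L|\ge q/(2t^2)$ cover at least $q^2/(2t^2)$ points of $S$. So the plane has at least $q^2/(2t^2)$ such lines. For each of them, independently, some label is missing from $S\cap L$ with probability at most $te^{-q/(2t^3)}\le e^{-t^3/4}$. If no label is missing, then $S\cap L$ contains an induced $H$. Thus $S$ fails with probability at most $e^{-tq^2/8}$, and there are at most $2^{q^2}$ sets $S$.
\end{proof}

We now superimpose boundedly many graphs made from $Q$. When several of them prescribe the status of the same pair, a tournament decides which one is used.

\begin{lemma}\label{lem:frame}
There is a graph $\Gamma_0$ on $V$ such that every $U\subseteq V$ with $|U|\ge t^{31}$ contains disjoint sets $X_1,\ldots,X_t$, each of size at least $|U|/t^{16}$, with the following property. Call a pair $xy$ with $x\in X_i$, $y\in X_{i'}$ and $i\ne i'$ \emph{wrong} if its adjacency in $\Gamma_0$ differs from that of $ii'$ in $H$. Then each $x\in X_i$ forms a wrong pair with at most $|X_{i'}|/(40t)$ vertices of $X_{i'}$.
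\end{lemma}

\begin{proof}
Let $s=A+1$. Fix a tournament on a set $[h]$ of \emph{levels} such that, for every set of at most $2s$ levels, some other level beats all of them. A random tournament has this property when $h=h(s)$ is large~\cite{E63}. Note that $h>2s$.

Put $\Omega=[t^3]\times V(Q)$ and $M=|\Omega|\le4t^{15}$. For each $x\in V$ and $\alpha\in[h]$, choose an independent uniform label $\omega_\alpha(x)=(c_\alpha(x),b_\alpha(x))\in\Omega$. With positive probability the following holds.
\begin{quote}
$(*)$ For any $s$ disjoint pairs of levels $\{\alpha_i,\beta_i\}$ and any sets $S_i\subseteq\Omega^2$ with $|S_i|\le M^2/t$, fewer than $M^2$ vertices $x$ satisfy $(\omega_{\alpha_i}(x),\omega_{\beta_i}(x))\in S_i$ for all $i\in[s]$.
\end{quote}
Indeed, the failure probability is at most $h^{2s}2^{sM^2}(Nt^{-s})^{M^2}\le h^{2s}(2^s/t)^{M^2}<1$. Fix labels satisfying $(*)$.

A level $\alpha$ \emph{claims} a pair $xy$ if $c_\alpha(x)=c_\alpha(y)$. It \emph{decides} $xy$ if it claims $xy$ and beats every other level that claims $xy$. Let $xy$ be an edge of $\Gamma_0$ if some level $\alpha$ decides it and $b_\alpha(x)b_\alpha(y)\in E(Q)$.

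Let $|U|\ge t^{31}$. For distinct levels $\alpha,\beta$, the values of $(\omega_\alpha,\omega_\beta)$ divide $U$ into $M^2$ \emph{cells}. Call a cell \emph{heavy} if it has more than $t|U|/M^2$ vertices. Each pair of levels has at most $M^2/t$ heavy cells. To each $x\in U$ associate the graph on $[h]$ formed by the pairs of levels for which $x$ lies in a heavy cell. With $\gamma=2^{-h^2}$, there is a set $U'\subseteq U$ of size at least $\gamma|U|\ge M^2$ whose vertices all have the same graph. By $(*)$, this graph has no matching of size $s$, so it has a vertex cover $B$ with $|B|\le2s-2$. Choose a level $\alpha\notin B$ that beats all of $B$. Then
\begin{equation}\label{eq:cells}
 \text{for $\beta\notin B\cup\{\alpha\}$, each cell of $(\alpha,\beta)$ contains at most $t|U|/M^2$ vertices of $U'$.}
\end{equation}

There is at least one such $\beta$, so each value of $\omega_\alpha$ is taken by at most $t|U|/M$ vertices of $U'$. Call a value \emph{popular} if it is taken by at least $\gamma|U|/(2M)$ vertices of $U'$. Popular values account for at least $\gamma|U|/2$ vertices, so there are at least $\gamma M/(2t)\ge M/t^2$ of them. By averaging over the first coordinate and applying Lemma~\ref{lem:plane}, we find popular values $(c,y_1),\ldots,(c,y_t)$ such that $i\mapsto y_i$ is an induced embedding of $H$ in $Q$. Let
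\[
 X_i=\{x\in U':\omega_\alpha(x)=(c,y_i)\},\qquad\text{so that}\qquad |X_i|\ge\frac{\gamma|U|}{2M}\ge\frac{|U|}{t^{16}}.
\]

The level $\alpha$ claims every pair between these sets. Hence a wrong pair is also claimed by a level $\beta$ that beats $\alpha$, and such a level lies outside $B\cup\{\alpha\}$. Given $x\in X_i$ and $\beta$, the vertices $y\in X_{i'}$ with $c_\beta(y)=c_\beta(x)$ lie in $q^2$ cells of $(\alpha,\beta)$. By~\eqref{eq:cells}, the number of wrong pairs between $x$ and $X_{i'}$ is at most
\[
 hq^2\,\frac{t|U|}{M^2}=\frac{h|U|}{t^2M}\le\frac{2h}{\gamma t^2}|X_{i'}|\le\frac{|X_{i'}|}{40t}.\qedhere
\]
\end{proof}

Let $D$ be the random graph on $V$ that contains each pair independently with probability $\eta$. Our host graph $\Gamma$ is obtained from $\Gamma_0$ by deleting all pairs of $D$. If $R$ is the red graph of a coloring of $\Gamma$, then every $G$-tuple is a red induced copy of $G$.

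\section{Properties of the random host}\label{sec:properties}

The first property concerns the density of red edges.

\begin{lemma}\label{lem:red}
With probability $1-o(1)$, the following holds for the red graph $R$ of every coloring of $\Gamma$ with no blue induced $H$. Every $U\subseteq V$ with $|U|\ge t^{31}$ contains disjoint sets $X,Z$ with $|X|,|Z|\ge|U|/t^{18}$ such that
\[
 |N_R(v)\cap Z|\ge\rho|Z|\ge|U|/t^{20}\qquad\text{for all }v\in X.
\]
\end{lemma}

\begin{proof}
For disjoint sets $S,T$ of size at least $t^2$, Chernoff's inequality gives
\[
 \Prob\bigl(e_D(S,T)>2\eta|S||T|\bigr)\le e^{-\eta|S||T|/3}\le e^{-t(|S|+|T|)/120}.
\]
Since $N\le t^A$, with probability $1-o(1)$ none of these events occurs. Assume this.

Take $X_1,\ldots,X_t\subseteq U$ from Lemma~\ref{lem:frame}. Call a pair between two of these sets \emph{defective} if it is wrong, or lies in $D$, or is red. Call $x\in X_i$ \emph{typical} if, for each $i'\ne i$, it forms a defective pair with at most $|X_{i'}|/(4t)$ vertices of $X_{i'}$. Suppose that at least half of each $X_i$ is typical. Then we can greedily choose typical vertices $x_i\in X_i$ with no defective pair among them, since the earlier choices exclude at most a quarter of $X_i$. These vertices form a blue induced $H$, a contradiction.

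Hence there are $i\ne i'$ such that at least $|X_i|/(2t)$ vertices of $X_i$ form more than $|Z|/(4t)$ defective pairs with $Z=X_{i'}$. Fewer than $t^2$ of them have more than $2\eta|Z|=|Z|/(10t)$ neighbors in $Z$ in the graph $D$. Let $X$ consist of the others. Then $|X|\ge|U|/(2t^{17})-t^2\ge|U|/t^{18}$, and each $v\in X$ has at least $(\frac14-\frac1{10}-\frac1{40})|Z|/t=\rho|Z|$ red neighbors in $Z$.
\end{proof}

The second property supplies the nonedges. For the rest of this section, fix $r\ge1$ and a graph $F$ on $\{0,1,\ldots,r\}$. Let $\Lambda\ge t^3$, and define richness with $\theta=\Lambda^{-5}$.

\begin{lemma}\label{lem:extend}
For every fixed $c$ there is $c'=c'(c,r,A)$ such that, with probability $1-o(1)$, the following holds for every graph $R$ on $V$ and every integer $n\ge t^r\Lambda^7$. Let $X,Z\subseteq V$ be disjoint, with $|X|=n$ and $|Z|\le\Lambda n$. If $N_R(v)\cap Z$ is $(F-0,(\log t)^c,n)$-rich for all $v\in X$, then $X\cup Z$ is $(F,(\log t)^{c'},n)$-rich.
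\end{lemma}

It is essential that $n$ and $\theta$ are the same in the hypothesis and in the conclusion. The difficulty is that $R$ is chosen after $D$, and there are too many graphs $R$ for a union bound. We therefore take a union bound over small samples of $R$, and afterwards average over the samples. We use Talagrand's convex distance inequality in the following form.

\begin{lemma}[Talagrand~\cite{T95}]\label{lem:talagrand}
Consider a random subset of a finite set, with elements included independently. Let $\mathcal A,\mathcal B$ be families of subsets and let $\lambda\ge0$. Suppose that for each $P\in\mathcal B$ there is a nonzero nonnegative vector $(\alpha_e)$ with $\sum_{e\in P\triangle P'}\alpha_e\ge\lambda\|\alpha\|_2$ for all $P'\in\mathcal A$. Then $\Prob(\mathcal A)\Prob(\mathcal B)\le e^{-\lambda^2/4}$.
\end{lemma}

We first describe the samples. For an integer $n$ with $\Lambda^7\le n\le N$, put
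\[
 m=\frac n{\Lambda^3},\qquad \eps=\frac1{4r},\qquad \delta=\frac{t^{1+\eps}}{nm}.
\]
A \emph{test of order $n$} consists of the following data:
\begin{itemize}
\item disjoint sets $X,Y_1,\ldots,Y_r\subseteq V$, where $|X|=n$ and $Y=\bigcup_aY_a$ satisfies $|Y|^2\le nm/t^2$;
\item two graphs $R',D'$ on $Y$, and a set $B\subseteq X\times Y$ with $|B|\le nm\,t^{-1-2\eps}$;
\item numbers $p_1,\ldots,p_r$ and a function $w$ on $X\cup Y$, such that all $p_a/m$ and all values of $w$ are powers of two in $[N^{-2},1]$.
\end{itemize}
Write $p_0=1$ and $p_I=\prod_{a\in I}p_a$. For $P\subseteq X\times Y$, a \emph{$P$-solution} of the test is a measure $\nu$ on $X\times Y_1\times\cdots\times Y_r$ such that every $x$ in its support has these properties:
\begin{itemize}
\item $(x_1,\ldots,x_r)$ is an $(F-0)$-tuple with respect to $R'$ and $D'$;
\item for $a\in[r]$, we have $x_0x_a\in B$ if $0a\in E(F)$, and $x_0x_a\in P$ otherwise;
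\item for all $a\in I\subseteq V(F)$,
\begin{equation}\label{eq:solution}
 \nu(x_I)\le\theta^{|I|-1}w(x_a)/p_I.
\end{equation}
\end{itemize}
The solution is \emph{strong} if $\|\nu\|\ge1/2$ and every $x$ in its support also satisfies
\begin{equation}\label{eq:strong}
 \nu(x_{\{0,a\}})\le\delta\qquad\text{for every nonedge $0a$ of $F$}.
\end{equation}
Finally, a test is \emph{promising} if it has a strong $P$-solution with probability at least $1/t$ when $P$ contains each pair of $X\times Y$ independently with probability $\eta$. None of these definitions involves $D$.

\begin{lemma}\label{lem:tests}
With probability $1-o(1)$, every promising test has a $P$-solution of mass at least $1/4$, where $P$ is the set of edges of $D$ between $X$ and $Y$.
\end{lemma}

\begin{proof}
Fix a promising test of order $n$. Let $\mathcal A$ be the family of sets $P$ with no solution of mass at least $1/4$, and let $\mathcal B$ be the family of sets $P$ with a strong solution. To bound $\Prob(\mathcal A)$, we may assume that $\mathcal A$ is nonempty.

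Given $P\in\mathcal B$, scale a strong solution $\nu$ down to mass exactly $1/2$. Say that a tuple $x$ \emph{uses} the pairs $x_0x_a$ with $0a\notin E(F)$, and let $\alpha_e$ be the mass of the tuples that use $e$. Then $\sum_e\alpha_e\le r/2$ and $\alpha_e\le\delta$, so $\|\alpha\|_2^2\le r\delta/2$. For $P'\in\mathcal A$, the restriction of $\nu$ to the tuples that use no pair of $P\setminus P'$ is a $P'$-solution. Its mass is less than $1/4$, so $\sum_{e\in P\setminus P'}\alpha_e>1/4$. Lemma~\ref{lem:talagrand} with $\lambda^2=1/(8r\delta)$ now gives
\[
 \Prob(\mathcal A)\le t\exp\Bigl(-\frac{nm\,t^{-1-\eps}}{32r}\Bigr).
\]

A test is specified by $O\bigl((n+|Y|^2+|B|)\log N\bigr)$ bits. As $m\ge t^2$, the number of tests of order $n$ is therefore $\exp\bigl(O(nm\,t^{-1-2\eps}\log t)\bigr)$. A union bound over the tests and over $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
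Fix $D$ satisfying Lemma~\ref{lem:tests}, and let $R,n,X,Z$ be as in the statement. All randomness below is new.

For $v\in X$, let $(\mu_v,w_v)$ witness the richness of $N_R(v)\cap Z$. Extend $w_v$ to $Z$ by zero, and replace each value $w_v(z)$ by the least power of two that is at least $\max\{w_v(z),1/(\Lambda n)\}$. We still have $w_v\lesssim1/n$ and $\sum_zw_v(z)\lesssim1$. Define $\bar w=\frac1n\sum_vw_v$ on $Z$ and $\bar w=1/n$ on $X$. Then
\begin{equation}\label{eq:wbar}
 \frac1{\Lambda n}\le\bar w\lesssim\frac1n\qquad\text{and}\qquad\sum_{z\in X\cup Z}\bar w(z)\lesssim1.
\end{equation}

Give the tuple $x=(x_0,\ldots,x_r)$ with $x_0\in X$ the weight $\mu_{x_0}(x_1,\ldots,x_r)/n$. The vector $(w_{x_0}(x_a))_{a\in[r]}$ takes $O((\log t)^r)$ values. Restrict to a value $(\sigma_1,\ldots,\sigma_r)$ of largest total weight and normalize. The resulting probability measure $\mu$ satisfies, for $x$ in its support and $a\in I\subseteq[r]$,
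\begin{equation}\label{eq:mu}
 \mu(x_{\{0\}})\lesssim\frac1n,\qquad
 \mu(x_I)\lesssim\theta^{|I|-1}\bar w(x_a),\qquad
 \mu(x_{I\cup\{0\}})\lesssim\frac{\theta^{|I|-1}\sigma_a}{n}.
\end{equation}
In each of these tuples, all pairs $x_0x_a$ are edges of $R$.

We next choose a random sample. Put $p_a=m\sigma_a$ for $a\in[r]$, so that $\Lambda^{-4}\le p_a\lesssim\Lambda^{-3}$, and put $\xi=t^{-1-4\eps}$. Make the following choices independently.
\begin{itemize}
\item Place each $z\in Z$ in at most one of $Y_1,\ldots,Y_r$, choosing $Y_a$ with probability $p_a$.
\item Mark each pair of $X\times Z$ with probability $\xi$. Let $B$ consist of the marked edges $vz$ of $R$ such that $z\in Y_a$ and $w_v(z)=\sigma_a$ for some $a$.
\item Select each pair of $X\times Z$ with probability $\eta$. Let $P$ consist of the selected pairs in $X\times Y$.
\end{itemize}
For each $v$, the number of vertices $z$ with $w_v(z)=\sigma_a$ is $\lesssim1/\sigma_a$. Hence $\E|B|\lesssim\xi nm$. Also $\E|Y|\lesssim m\Lambda\le t^{-3/2}\sqrt{nm}$. By Markov's inequality, $Y$ and $B$ obey the size bounds for a test with probability at least $1-t^{-\eps}$.

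A tuple $x$ in the support of $\mu$ \emph{survives} if, for every $a\in[r]$, we have $x_a\in Y_a$ and the pair $x_0x_a$ lies in $B$ when $0a\in E(F)$ and in $P$ otherwise. Put $q_a=\xi$ in the first case and $q_a=\eta$ in the second. Put $q_0=1$ and $q_J=\prod_{a\in J}q_a$. Each tuple survives with probability $\pi=\prod_ap_aq_a$. Let $\nu$ give weight $\mu(x)/\pi$ to each surviving tuple $x$, and weight zero to all others. Note that $\theta\le p_aq_a$ for every $a$.

\begin{claim}\label{clm:moments}
For every $x$ in the support of $\mu$,
\begin{align}
 \E\bigl[\nu(x_I)\mid x\text{ survives}\bigr]&\lesssim\theta^{|I|-1}\bar w(x_a)/p_I&&\text{for }a\in I\subseteq V(F),\label{eq:m1}\\
 \E\bigl[\nu(x_{\{0,a\}})\mid x\text{ survives}\bigr]&\lesssim1/(nmq_a)&&\text{for }a\in[r].\label{eq:m2}
\end{align}
\end{claim}

\begin{proof}
Condition on the survival of $x$. Let $y$ be a tuple in the support of $\mu$ that agrees with $x$ exactly on $J$. If $y_a=x_b$ for some $a\ne b$, then $y$ cannot survive. Otherwise, $y$ survives with probability $\pi/p_J$ if $0\notin J$, and with probability $\pi/(p_Jq_J)$ if $0\in J$. Thus the conditional expectation of $\nu(x_I)$ is at most $\sum_{J\supseteq I}T_J$, where
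\[
 T_J=\frac{\mu(x_J)}{p_J}\quad\text{if }0\notin J,\qquad
 T_J=\frac{\mu(x_J)}{p_Jq_J}\quad\text{if }0\in J.
\]

We have $T_J\lesssim\theta^{|J|-1}\bar w(x_a)/p_J$ for all $a\in J$. When $0\notin J$ or $J=\{0\}$, this is immediate from~\eqref{eq:mu}. In the remaining case, $q_J\ge\xi^r=t^{-r-1}$ and $n\ge t^{r+1}\Lambda/\theta$, so~\eqref{eq:wbar} and~\eqref{eq:mu} give
\[
 \frac{\mu(x_J)}{q_J}\lesssim\frac{\theta^{|J|-2}\,t^{r+1}}{n^2}\le\frac{\theta^{|J|-1}}{\Lambda n}\le\theta^{|J|-1}\bar w(x_a).
\]
Since $\theta^{|J|}/p_J\le\theta^{|I|}/p_I$ for $J\supseteq I$, this proves~\eqref{eq:m1}. For $J\supseteq\{0,a\}$, the last bound in~\eqref{eq:mu} gives
\[
 T_J\lesssim\frac{\theta^{|J|-2}\sigma_a}{np_Jq_J}\le\frac{\sigma_a}{np_aq_a}=\frac1{nmq_a},
\]
which proves~\eqref{eq:m2}.
\end{proof}

Let $w$ be obtained from $\bar w$ by multiplying by a large fixed power of $\log t$ and rounding up to powers of two. This function does not depend on the sample. By Claim~\ref{clm:moments} and Markov's inequality, conditional on its survival, a tuple $x$ satisfies all the inequalities~\eqref{eq:solution} and~\eqref{eq:strong} with probability at least $3/4$. Let $\nu'$ be the restriction of $\nu$ to the tuples that satisfy them. Then $\nu'$ satisfies~\eqref{eq:solution} and~\eqref{eq:strong} on its support, and $\E\|\nu'\|\ge3/4$. Taking $I=\{0\}$ in~\eqref{eq:solution} shows that always $\|\nu'\|\le W$, where $W=\sum_{v\in X}w(v)\lesssim1$. Hence $\|\nu'\|\ge1/2$ with probability at least $1/(4W)$.

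Consider the data $X$, $(Y_a)$, $R[Y]$, $D[Y]$, $B$, $(p_a)$ and $w|_{X\cup Y}$. When the size bounds hold, they form a test, and if also $\|\nu'\|\ge1/2$, then $\nu'$ is a strong $P$-solution. Given the data, $P$ contains each pair of $X\times Y$ independently with probability $\eta$. So the data form a promising test with probability at least
\[
 \frac1{4W}-t^{-\eps}-\frac1t\ge\frac1{8W}.
\]
For these outcomes, let $\nu^*$ be a solution supplied by Lemma~\ref{lem:tests}. For all other outcomes, let $\nu^*=0$. The support of $\nu^*$ consists of $F$-tuples in $X\cup Z$ with respect to the actual graphs $R$ and $D$.

Finally, let $\mu^*=\E\nu^*$, so that $\|\mu^*\|\ge1/(32W)$. For an $F$-tuple $x$, we have $\nu^*(x_I)=0$ unless $x_b\in Y_b$ for all $b\in I\setminus\{0\}$, and this event has probability at most $p_I$. By~\eqref{eq:solution},
\[
 \mu^*(x_I)\le\theta^{|I|-1}w(x_a)\qquad\text{for all }a\in I\subseteq V(F).
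\]
Dividing $\mu^*$ and $w$ by $\|\mu^*\|$ and using~\eqref{eq:wbar}, we obtain the required richness of $X\cup Z$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the parameters
\[
 j=\lceil k^{1/3}\rceil,\qquad g=\Bigl\lceil\frac{k-1}j\Bigr\rceil,\qquad
 \Lambda=t^{100j^2},\qquad\theta=\Lambda^{-5},\qquad n_s=\Lambda^8t^{s(j+20)}\quad(0\le s\le g).
\]
Add isolated vertices to $G$ so that its vertex set is $[gj+1]$, and let $G_r$ be the subgraph induced on $[r]$. Take the host of Section~\ref{sec:host} with $N=n_g$. Fix $D$ so that Lemma~\ref{lem:red} holds and Lemma~\ref{lem:extend} holds for each $F=G_{r+1}$ with $1\le r\le gj$, the last vertex playing the role of $0$. The induction below has depth bounded in terms of $k$. We therefore write \emph{$(F,n)$-rich} for $(F,(\log t)^c,n)$-rich, where $c$ depends only on $k$ and on the stage of the induction.

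Consider a coloring of $\Gamma$ with no blue induced $H$, and let $R$ be its red graph. We prove by induction on $s$ that
\begin{equation}\label{eq:induction}
 \text{every set of $n_s$ vertices is $(G_{sj+1},n_s)$-rich.}
\end{equation}
For $s=0$, the uniform measure on single vertices shows this. Suppose that~\eqref{eq:induction} holds for some $s<g$, and put $n=n_{s+1}/\Lambda$. Then
\[
 t^{(s+1)j}\Lambda^7\le n\le n_s.
\]
By Lemma~\ref{lem:average}, it suffices to show that every set $U$ with $n_{s+1}/2\le|U|\le n_{s+1}$ is $(G_{(s+1)j+1},n)$-rich.

Apply Lemma~\ref{lem:red} to $U$ to obtain $X$ and $Z$, and then Lemma~\ref{lem:drc} to obtain $X'$ and the safe sequences. Our parameters give
\begin{equation}\label{eq:sizes}
 t^{-21j}|X'|\ge\frac{n_{s+1}}{2t^{44j^2+21j+18}}\ge n
 \qquad\text{and}\qquad
 \frac{\rho^j|Z|}t\ge\frac{n_{s+1}}{2\cdot8^jt^{j+19}}\ge n_s.
\end{equation}
For a sequence $\mathbf v$ in $X'$, let $Z(\mathbf v)$ be its common red neighborhood in $Z$.

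\begin{claim}\label{clm:block}
Let $0\le i\le j$, let $\mathbf v$ be a safe sequence of length $i$, and let $W\subseteq X'$ satisfy $|W|\ge t^{-20i}|X'|$. Then $W\cup Z(\mathbf v)$ is $(G_{(s+1)j+1-i},n)$-rich.
\end{claim}

\begin{proof}
We use downward induction on $i$. If $i=j$, then $|Z(\mathbf v)|\ge n_s$ by Lemma~\ref{lem:drc}(iii) and~\eqref{eq:sizes}, so~\eqref{eq:induction} applies.

Let $i<j$. Since $|W|\ge n\ge t^{31}$, Lemma~\ref{lem:red} gives disjoint sets $X_1,Z_1\subseteq W$ such that $|X_1|\ge t^{-20j}|X'|$ and $|N_R(v)\cap Z_1|\ge t^{-20(i+1)}|X'|$ for all $v\in X_1$. By Lemma~\ref{lem:drc}(ii) and~\eqref{eq:sizes}, there is a set $X_2\subseteq X_1$ of $n$ vertices $v$ for which $(\mathbf v,v)$ is safe. The set $Z_2=Z_1\cup Z(\mathbf v)$ is disjoint from $X_2$, and $|Z_2|\le|U|\le\Lambda n$. For each $v\in X_2$, the set
\[
 N_R(v)\cap Z_2=\bigl(N_R(v)\cap Z_1\bigr)\cup Z(\mathbf v,v)
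\]
is $(G_{(s+1)j-i},n)$-rich by the case $i+1$. Lemma~\ref{lem:extend} with $r=(s+1)j-i$ shows that $X_2\cup Z_2$ is $(G_{r+1},n)$-rich. This set is contained in $W\cup Z(\mathbf v)$.
\end{proof}

The case $i=0$ and $W=X'$ of Claim~\ref{clm:block} completes the proof of~\eqref{eq:induction}. Taking $s=g$, we see that $V$ contains a $G$-tuple, which is a red induced copy of $G$. Moreover,
\[
 \log_tN=800j^2+g(j+20)=k+O(k^{2/3}).
\]
This proves the first bound.

For $G=K_k$, Lemma~\ref{lem:extend} is not needed, and we can use larger blocks. Take a host on $\lceil t^{k+800\sqrt k}\rceil$ vertices that satisfies Lemma~\ref{lem:red}, and a coloring with no blue induced $H$. We show by induction on $r\in[k]$ that every set $U$ with $|U|\ge t^{r+800\sqrt r}$ contains a red $K_r$. If $r<100$, then $|U|\ge t^{20r+31}$, and we use Lemma~\ref{lem:red} to pass repeatedly to a red neighborhood.

If $r\ge100$, put $j=\lfloor\sqrt r/10\rfloor$ and obtain $X$, $Z$ and $X'$ as before. Then $t^{-21j}|X'|\ge t^{-100j^2}|U|\ge t^{31}$. Start with $W=X'$ and repeat the following $j$ times: apply Lemma~\ref{lem:red} to $W$ to obtain $X_1$ and $Z_1$, extend the current safe sequence by some $v\in X_1$, and replace $W$ by $N_R(v)\cap Z_1$. As in Claim~\ref{clm:block}, a safe extension always exists. The result is a red $K_j$ with at least $\rho^j|Z|/t\ge t^{-j-20}|U|$ common red neighbors in $Z$. Since $800(\sqrt r-\sqrt{r-j})\ge400j/\sqrt r\ge20$, these neighbors contain a red $K_{r-j}$ by induction. This proves the second bound.
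\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We cover part of an arbitrary host by sets of size nearly $t$, and treat each set as one vertex of a Ramsey graph. This gains a factor of nearly $t$ over~\eqref{eq:bradac}. The remaining part is colored by means of a triangle-free graph of large chromatic number.

Fix $k\ge3$ and $0<\eps<1/10$. Put
\[
 \ell=\lfloor t^\eps\rfloor,\qquad\tau=2\lfloor t^{1-\eps}/2\rfloor,\qquad
 L=\lceil10\log_2t\rceil,\qquad m=\lceil\tau/(2L)\rceil .
\]
By~\eqref{eq:bradac}, there is a $K_k$-free graph $F_1$ with $\lfloor t^{(k-1)(1-3\eps)}\rfloor$ vertices and independence number at most $\alpha=t^{1-2\eps}$.

\begin{lemma}\label{lem:pieces}
There are graphs $H_1,\ldots,H_\ell$, each on $\tau$ vertices, such that
\begin{itemize}
\item[(i)] no two of them have isomorphic induced subgraphs on $L$ vertices;
\item[(ii)] for each $i$, every injection from an $m$-subset of $V(H_i)$ to $V(F_1)$ maps some edge of $H_i$ to an edge of $F_1$.
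\end{itemize}
\end{lemma}

\begin{proof}
Choose the graphs independently and uniformly at random. Then~(i) fails with probability at most $\ell^2\tau^{2L}2^{-\binom L2}=o(1)$. Since $m/\alpha\ge t^{\eps/2}$, Tur\'an's theorem shows that any $m$ vertices of $F_1$ span at least $m^2/(4\alpha)$ edges. So~(ii) fails with probability at most $\ell\,t^{km}2^{-m^2/(4\alpha)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take disjoint copies of $H_1,\ldots,H_\ell$, add all edges between different copies, and add isolated vertices to obtain a graph $H$ on $t$ vertices. Let $\Gamma$ be any graph on $N\le t^{k-3k\eps}$ vertices. Since $\eps$ is arbitrary, it suffices to color $\Gamma$ with no red $K_k$ and no blue induced $H$.

An \emph{$i$-tile} is a set of $\tau/2$ vertices of $\Gamma$ that induces a graph isomorphic to an induced subgraph of $H_i$. For each $i\in[\ell]$, let $\mathcal T_i$ be a maximal family of disjoint $i$-tiles, and let $V_i$ be its union. By maximality,
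\begin{equation}\label{eq:hit}
 \text{every induced copy of $H_i$ in $\Gamma$ has more than $\tau/2$ vertices in $V_i$.}
\end{equation}
We have $\sum_i|\mathcal T_i|\le2\ell N/\tau\le3t^{k-1+2\eps-3k\eps}\le|V(F_1)|$. So we may label the members of all these families by distinct vertices of $F_1$.

Let $d=\lceil k/\eps\rceil$, and fix a triangle-free graph $F_2$ with chromatic number greater than $d$~\cite{M55}. The number $\ell_0$ of independent sets of $F_2$ does not depend on $t$. The \emph{type} of a vertex $x$ of $\Gamma$ is $T(x)=\{i:x\in V_i\}$. A random $\ell_0$-subset of $[\ell]$ contains some type of size greater than $d$ with probability at most $N(\ell_0/\ell)^{d+1}<1$. Choose an $\ell_0$-set $S\subseteq[\ell]$ that contains no such type, and list the independent sets of $F_2$ as $(I_i)_{i\in S}$.

Let $W=\{x:T(x)\subseteq S\}$. We define a map $\phi$ from $V(\Gamma)$ to the disjoint union of $F_1$ and $F_2$.
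\begin{itemize}
\item If $x\notin W$, then $x$ lies in a tile of $\mathcal T_{i'}$ for some $i'\notin S$. Let $\phi(x)\in V(F_1)$ be the label of one such tile.
\item If $x\in W$, then $|T(x)|\le d$, so the sets $I_i$ with $i\in T(x)$ do not cover $V(F_2)$. Let $\phi(x)$ be a vertex of $F_2$ outside all of them.
\end{itemize}
Color an edge $xy$ of $\Gamma$ red if $\phi(x)\phi(y)$ is an edge of $F_1$ or $F_2$, and blue otherwise. Both $F_1$ and $F_2$ are $K_k$-free, so there is no red $K_k$.

Suppose that there is a blue induced $H$. Fix $i\in S$ and consider the copy of $H_i$ inside it. By Lemma~\ref{lem:pieces}(i), this copy has fewer than $L$ vertices in any $i'$-tile with $i'\notin S$. If at least $\tau/2$ of its vertices were outside $W$, then some $m$ of them would have distinct images in $F_1$, and Lemma~\ref{lem:pieces}(ii) would give a red edge. So fewer than $\tau/2$ of its vertices are outside $W$. By~\eqref{eq:hit}, it contains a vertex $x_i\in V_i\cap W$, and the definition of $\phi$ gives $\phi(x_i)\notin I_i$.

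The vertices $x_i$ with $i\in S$ lie in different graphs $H_i$, so they are pairwise joined by blue edges. Hence $\{\phi(x_i):i\in S\}$ is an independent set of $F_2$, and it equals $I_{i_0}$ for some $i_0\in S$. Then $\phi(x_{i_0})\in I_{i_0}$, a contradiction.
\end{proof}

\end{document}
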